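# The Covering Radius of Long BCH Codes over Prime Fields and a Family of Polynomials

Claude

*Autonomous unpublished manuscript*

## Introduction

Whether a word lies close to a cyclic code depends on whether a system of power sum equations has a solution in a finite field. For most right hand sides this can be decided by counting points. The covering radius, however, is governed by the few right hand sides for which the system degenerates. In this paper we describe these for BCH codes over an odd prime field.

Let $p$ be an odd prime and let $K=\mathbf F_q$ with $q=p^m$. The primitive narrow-sense BCH code of designed distance $\delta=r+1$ is
$$
BCH_p(\delta,m)=\Big\{c\in \mathbf F_p^{K^*} : \sum_{x\in K^*}c_x x^j=0 \text{ for } 1\le j\le r\Big\}.
$$
If $p$ divides $r$ the last equation follows from the others, so we assume throughout that $p\nmid r$.

Call $s=(s_1,\dots,s_r)\in K^r$ *admissible* if $s_{pj}=s_j^p$ whenever $pj\le r$. Every syndrome is admissible. For admissible $s$ let $w(s)$ be the least $w$ for which
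$$
c_1x_1^j+\dots+c_wx_w^j=s_j\qquad (1\le j\le r) \tag{1}
$$
has a solution with $c_i\in\mathbf F_p$ and $x_i\in K^*$, and put $w(s)=\infty$ if there is no such $w$. The covering radius $\rho$ of the code is the largest finite value of $w(s)$.

For long binary BCH codes the covering radius is known. After upper bounds by Helleseth [H] and Tietäväinen [T], Vlăduţ and Skorobogatov [V-S] proved that it equals $\delta-2$ for odd $\delta$ and large $m$. Cohen [Co] lowered the required length by studying the splitting of polynomials.

Non-binary codes were taken up in Kaipainen's thesis [K], and Kaipainen and Suominen [K-S] devoted a paper to the case $p=5$, $\delta=7$. We have not been able to consult these two works, and we claim no priority for the inequalities $\delta-1\le\rho\le\delta$ or for individual cases. To our knowledge there is no odd $p$ for which the exact value has been determined for all large $\delta$.

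We determine it for every odd prime. For $\delta>9p^2$ and all sufficiently large $m$ we show that
$$
\rho=\begin{cases}\delta & \text{if $m$ is even and $\delta$ is odd or divisible by $p$,}\\ \delta-1&\text{otherwise.}\end{cases} \tag{2}
$$
So, unlike in the binary case, the covering radius need not stabilize as the length grows. More generally, we find the exact weight of every coset whose weight exceeds $r+9-\lfloor r/p^2\rfloor$. We do not settle the finitely many designed distances $\delta\le 9p^2$, nor alphabets of non-prime order.

The solutions of (1) correspond to totally split members of a linear family of polynomials. We construct such a member in two steps. First we make a certain Wronskian split. Then we keep the Wronskian fixed, turn some of its roots into double roots of the polynomial, and make the remaining factor split. Both steps are controlled by a monodromy group. The dependence on $m$ in (2) comes from the cases where the second group is alternating.

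The family is given by the key equation of BCH decoding [B], and the transitivity argument in §3 is the standard one for hyperplane sections of curves, cf. [R]. That the sign of Frobenius can be computed in a family of polynomials with fixed derivative was exploited in [C-C-G] and [S-S].

We write $\chi$ for the quadratic character of $K$. On $\mathbf F_p^*$ it is trivial for even $m$, and it is the Legendre symbol for odd $m$. For non-zero $F\in K[T]$ we let $\operatorname{sgn}(F)$ be the sign of the permutation $z\mapsto z^q$ of the set of roots of $F$ in $\bar K$. "For large $q$" means for $q$ above a bound depending only on $p$ and $r$.

## §1. A family of polynomials

Fix an admissible $s$, put $S=\sum_{j=1}^r s_jT^{j-1}$, and let
$$
M=\{F\in K[T] : F'+SF\equiv 0 \bmod T^r\}.
$$
For $\Phi=\prod_i(1-x_iT)^{n_i}$ we have
$$
-\Phi'/\Phi=\sum_{j\ge1}\Big(\sum_i n_ix_i^j\Big)T^{j-1}. \tag{3}
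$$
Hence $w(s)$ is the least number of distinct roots of a polynomial $\Phi\in M$ which splits over $K$ and has $\Phi(0)\neq0$.

**(1.1) Lemma.** *The set $M$ is a $K[T^p]$-module. It contains $T^{r+1}K[T]$ and a polynomial $U$ of degree at most $r$ with $U(0)=1$.*

*Proof.* Only the existence of $U$ needs an argument. Consider the product of factors $1-a_jT^j$ over the $j\le r$ prime to $p$. The factor with index $j$ contributes $ja_j$ to the $j$-th power sum in (3), and nothing to the earlier ones. So we can choose the $a_j\in K$ successively in such a way that the $j$-th power sum is $s_j$ for all $j\le r$ prime to $p$. By admissibility this then holds for all $j\le r$. Now truncate modulo $T^{r+1}$. $\square$

We shall compare $s$ with error patterns whose locators need not lie in $K$. By a *model* we mean a polynomial $G\in K[T]$ with $G(0)=1$ whose roots all have multiplicity less than $p$. Write $G'/G=B/A$ in lowest terms with $A(0)=1$. Then $A$ is squarefree and has the same roots as $G$. Put $\nu=\deg A$ and
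$$
t=\begin{cases}\operatorname{ord}_{T=0}(S+G'/G)&\text{if } G\notin M,\\ r&\text{if } G\in M \text{ and } p\nmid r+1,\\ r+1&\text{if } G\in M\text{ and } p\mid r+1.\end{cases}
$$
In the first case $t<r$. Let $v$ be the least non-negative multiple of $p$ with $v\ge r-t$, and set
$$
F_0=T^vG,\qquad d=\deg F_0,\qquad \kappa=\nu+r-t .
$$
Then $F_0\in M$, and $v=0$ if and only if $t\ge r$. We have $\deg G\le(p-1)\nu$, and $v\le r-t+p-1$ when $t<r$. It follows that
$$
\kappa\le d\le (p-1)(\kappa+2). \tag{4}
$$
The model is called *trivial* if $G\in M$ and $G$ splits over $K$. In that case $w(s)\le\nu$.

**(1.2) Lemma.**

*i) There is a model with $d\le r-\lfloor r/p\rfloor$.*

*ii) A non-trivial model has $\kappa\ge1$, with equality in exactly the following two cases.*

- *(I) $G=1$ and $s=(0,\dots,0,\eta)$ with $\eta\ne0$. Here $t=r-1$.*
- *(II) $p\mid r+1$, $G=\big((1-zT)(1-z^qT)\big)^\mu$ and $s_j=\mu(z^j+z^{qj})$, with $z\in\mathbf F_{q^2}\setminus K$ and $0<\mu<p$. Here $t=r+1$.*

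*Proof.* Put $k=\lfloor r/p\rfloor$. The truncations of $U,T^pU,\dots,T^{kp}U$ modulo $T^{r+1}$ are $k+1$ independent elements of $M$ of degree at most $r$. So a non-zero element of $M$ of least degree has degree at most $r-k$.

Write this element as $T^uG$, normalized so that $G(0)=1$. Its lowest term shows that $p\mid u$. By minimality $G$ is not divisible by a non-constant $p$-th power, so $G$ is a model. Since $S+G'/G\equiv0 \bmod T^{r-u}$ we have $v\le u$. This proves i).

If $t<r$ then $\kappa\geq\nu+1$, and $\kappa=1$ means that $\nu=0$ and $t=r-1$. This is (I). If $t\ge r$ and the model is non-trivial, then $G$ does not split, so $\nu\ge2$ and $\kappa\ge\nu-1\ge1$. Equality means that $\nu=2$ and $t=r+1$. This is (II). $\square$

Given a model, we attach to $F\in M$ the reduced Wronskian
$$
P_F=\frac{AF'-BF}{T^t}=\frac{AG}{T^t}\,\Big(\frac FG\Big)'.
$$

**(1.3) Lemma.** *Let $F\in M$.*

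*i) $P_F$ is a polynomial. It does not change when $g(T^p)F_0$ is added to $F$, for any polynomial $g$.*

*ii) If $\deg F\le r+e$ then $\deg P_F\le\kappa+e-1$. Equality holds if and only if $\deg F=r+e$ and $p\nmid r+e-\deg G$.*

*iii) Some $F\in M$ of degree at most $r+2$ has $P_F(0)\ne0$.*

*iv) If $P_F$ vanishes neither at $0$ nor at a root of $A$, then $F$ and $F_0$ have no common root.*

*Proof.* By the definition of $M$ we have
$$
AF'-BF\equiv-(AS+B)F \bmod T^r. \tag{5}
$$
So $P_F$ is a polynomial if $t\le r$. If $t=r+1$ we use in addition that a derivative has no term $T^r$, because $p\mid r+1$. The rest of i) is clear, since $F_0/G=T^v$ is a $p$-th power.

If $\deg F=f$, the coefficient of $T^{\nu+f-1}$ in $AF'-BF$ is $f-\deg G$ times the product of the leading coefficients of $A$ and $F$. This gives ii).

For iii) take $F=U$ if $t<r$, and $F=T^{t+1}$ if $t\ge r$.

Finally, a common root of $F$ and $G$ is a root of $A$ and of $P_F$. If $F_0(0)=0$ then $t<r$, and by (5) the condition $P_F(0)\ne0$ forces $F(0)\neq 0$. This proves iv). $\square$

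## §2. Lower bounds for $w(s)$

For a polynomial $F$ let $\pi(F)$ denote the product of the multiplicities of its roots.

**(2.1) Lemma.** *Let $G$ be a model. Let $\Phi\in M$ have $u$ distinct roots in $\bar K$, and suppose that $\Phi(0)\ne0$ and $\Phi'/\Phi\ne G'/G$. Then $u\ge r+1-\kappa$. If equality holds, then $\eta=-P_\Phi(0)/\Phi(0)$ and*
$$
\gamma=(-1)^{(t+2)(t+1)/2+\nu}\,(\deg G-\deg\Phi)\,\pi(\Phi)\,\pi(G)\in\mathbf F_p
$$
*are non-zero, and*
$$
\operatorname{sgn}(\Phi)=\operatorname{sgn}(A)\,\chi(\eta)^t\,\chi(\gamma). \tag{6}
$$

*Proof.* For $y\in\bar K^*$ let $c_y\in\mathbf F_p$ be the order of $\Phi/G$ at $1/y$, and put $c_0=\deg G-\deg\Phi$. We have
$$
G'/G-\Phi'/\Phi=-T^tP_\Phi/(A\Phi).
$$
By (3) this gives
$$
\sum_y c_yy^j=0\quad(0\le j\le t),\qquad \sum_y c_yy^{t+1}=\eta .
$$
The set $Y=\{y:c_y\ne0\}$ is not empty, so by Vandermonde it has at least $t+2$ elements. It has at most $u+\nu+1$ elements. Hence $u\ge t+1-\nu=r+1-\kappa$.

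Suppose that equality holds. Then $Y$ has $t+2$ elements, and it is the disjoint union of $\{0\}$, the reciprocal roots of $\Phi$ and the reciprocal roots of $G$. Solving the Vandermonde system gives
$$
c_y=\eta\Big/\prod_{y'\in Y\setminus\{y\}}(y-y').
$$
In particular $\eta\ne0$. Multiplying over $y\in Y$, we find that the discriminant of $\prod_{y\in Y}(X-y)$ equals $\eta^{t+2}/\gamma$. Its quadratic character is the sign of Frobenius on $Y$, which is $\operatorname{sgn}(\Phi)\operatorname{sgn}(A)$. $\square$

If $t<r$, the element $\eta$ does not depend on $\Phi$: it is the coefficient $\eta_0$ of $T^t$ in $S+G'/G$. We call a non-trivial model *obstructed* if $m$ is even and one of the following holds:

- $t<r$ and $\operatorname{sgn}(A)\chi(\eta_0)^t=-1$;
- $t\ge r$, $t$ is even and $\operatorname{sgn}(A)=-1$.

**(2.2) Proposition.** *For a non-trivial model we have $w(s)\ge r+1-\kappa$. If the model is obstructed then $w(s)\ge r+2-\kappa$.*

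*Proof.* Let $\Phi\in M$ be split with $\Phi(0)\ne0$. If $\Phi'/\Phi=G'/G$, then $G\in M$ and the roots of $G$ are roots of $\Phi$, so the model is trivial. Thus (2.1) applies and gives the first bound.

If that bound is attained and $m$ is even, then (6) reads $1=\operatorname{sgn}(A)\chi(\eta)^t$. This is impossible for an obstructed model. $\square$

## §3. Splitting in linear systems

Let $L\subset K[T]$ be a finite-dimensional subspace, let $n$ be the largest degree of a member, and put $\bar L=L\otimes\bar K$. Let $L^\circ\subset\bar L$ be the open set of squarefree members of degree $n$.

If $L^\circ$ is not empty, ordering the roots defines an étale $S_n$-cover $X\to L^\circ$ over $K$. We denote its geometric monodromy group by $\Gamma\subset S_n$.

For an integer $\ell$ with $2\le\ell\le n$ we consider three conditions.

- (a) The members of $L$ have no common root.
- (b) Some quotient of two members has non-zero derivative.
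- (c) There is a finite set $Z\subset\bar K$ such that the members of $\bar L$ take arbitrarily prescribed values at any $\ell$ distinct points outside $Z$.

**(3.1) Lemma.** *If (a) and (b) hold then $L^\circ$ is not empty. If (c) holds as well then $\Gamma$ is $\ell$-transitive.*

*Proof.* Take $F_2\in\bar L$ of degree $n$. By (a) and (b) a general $F_1\in\bar L$ is prime to $F_2$ and has $(F_1/F_2)'\neq0$. The map $F_1/F_2$ is then separable of degree $n$, so almost all $F_1-\lambda F_2$ lie in $L^\circ$.

Now consider the tuples $(F,z_1,\dots,z_\ell)$ with $F\in\bar L$ and with distinct $z_i\notin Z$ such that $F(z_i)=0$. By (c) they form a vector bundle over an irreducible variety. So the cover of ordered $\ell$-tuples of roots is irreducible over the set of $F\in L^\circ$ without roots in $Z$. By (a) this set is open and dense. $\square$

**(3.2) Proposition.** *Assume (a), (b), (c) and one of the following.*

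- *($\alpha$) $\bar L$ contains a squarefree polynomial of degree $n-2$, or a polynomial of degree $n$ with one double root and $n-2$ simple roots.*
- *($\beta$) $\ell=6$, and some $F\in L\cap L^\circ$ has $\operatorname{sgn}(F)=1$.*

*Let $R\subset\bar K$ be finite. If $q$ exceeds a bound depending only on $n$ and $\#R$, then some member of $L$ of degree $n$ has $n$ distinct roots in $K\setminus R$.*

*Proof.* We first show that the arithmetic monodromy group equals $\Gamma$.

In case ($\alpha$) let $F_1$ be the given polynomial, and choose $F_2\in L^\circ$ prime to it. The map $F_1/F_2:\mathbf P^1\to\mathbf P^1$ has degree $n$. It has exactly one ramified point above $0$, and the index there is $2$. As $p$ is odd, $\Gamma$ contains a transposition. Being $2$-transitive, it equals $S_n$.

In case ($\beta$) we use that a $6$-transitive group of degree $n$ contains $A_n$. This is a consequence of the classification of finite simple groups, see [Ca]. So the Frobenius element at $F$ lies in $\Gamma$, and it generates the arithmetic group modulo $\Gamma$.

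In both cases it follows that $X$ has a geometrically irreducible component defined over $K$. Take the leading coefficient and the roots as coordinates. Then $X$ is given in $\mathbf A^{n+1}$ by at most $n+1$ equations and one inequation, of degrees bounded in terms of $n$. By the Lang–Weil estimate [L-W] the component has $q^{\dim L}(1+O_n(q^{-1/2}))$ rational points.

Hence for large $q$ at least $q^{\dim L}/(2\,n!)$ members of $L\cap L^\circ$ split. By (a), at most $\#R\cdot q^{\dim L-1}$ members of $L$ vanish at a point of $R$. $\square$

## §4. Upper bounds for $w(s)$

Fix a non-trivial model with $d\le r$. We call an integer $e$ *suitable* if
$$
6\le e\le 2p+5\qquad\text{and}\qquad r+e-\deg G\not\equiv 0,\,2 \pmod p .
$$
At least one of $6,7,8$ is suitable. All degrees below are bounded in terms of $p$ and $r$, so the bounds on $q$ do not depend on $s$.

We begin by splitting the Wronskian.

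**(4.1) Proposition.** *Let $e$ be suitable and $q$ large. There is an $F\in M$ of degree $r+e$ such that $P_F$ has degree $\kappa+e-1$ and has that many distinct roots in $K$, none of which is $0$ or a root of $A$.*

*Proof.* For $f\in\{e-2,e\}$ put
$$
L_f=\{P_F: F\in M,\ \deg F\le r+f\}.
$$
By (1.3) ii) the largest degree in $L_f$ is $\kappa+f-1$. We check (a), (b) and (c) for $L_f$, with $\ell=2$ and $Z=\{0\}$.

Since $f\ge4$, the space $L_f$ contains $u_j=P_{T^{r+j}}$ for $1\le j\le4$. By Hermite interpolation, a linear combination $F$ of $T^{r+1},\dots,T^{r+4}$ can be given arbitrary values and first derivatives at two non-zero points. As $A$ and $B$ have no common root, $AF'-BF$ then takes arbitrary values at these points. This gives (c), and together with (1.3) iii) it gives (a).

From $u_j=T^{r+j-1-t}\big((r+j)A-TB\big)$ we compute
$$
u_2^2-u_1u_3=T^{2r+2-2t}A^2,\qquad u_2u_3-u_1u_4=2\,T^{2r+3-2t}A^2 .
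$$
So the quotients of members of $L_f$ generate $K(T)$, and (b) holds.

By (3.1) the subspace $\bar L_{e-2}\subset\bar L_e$ contains a squarefree polynomial of degree $\kappa+e-3$. Hence $L_e$ satisfies ($\alpha$). Apply (3.2) with $R$ the set of roots of $TA$. By (1.3) ii) the resulting $F$ has degree $r+e$. $\square$

We now describe the second linear system. Let $F$ be as in (4.1) and write $P=P_F$. Let $h$ and $\ell\geq 2$ be integers with
$$
1\le h\le\kappa+e-1,\qquad p(h+\ell-1)+d<r+e. \tag{7}
$$
Choose $h$ roots $a_1,\dots,a_h$ of $P$ and put $H=\prod(T-a_i)$.

The $a_i^p$ are distinct and $F_0(a_i)\ne0$. So after adding $g(T^p)F_0$ to $F$, for some $g$ of degree less than $h$, we may assume that $F(a_i)=0$ for all $i$. This changes neither $P$ nor $\deg F$. Each $a_i$ is a simple root of $AF'-BF$ and $A(a_i)\ne0$. Therefore each $a_i$ is a root of $F$ of multiplicity exactly $2$. Put
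$$
L=\Big\{\frac{\lambda F+g(T^p)H^pF_0}{H^2}\ :\ \lambda\in K,\ \deg g<\ell\Big\}.
$$
All the numerators lie in $M$. By (7) the largest degree in $L$ is $n=r+e-2h$, and $n>\ell$.

This system satisfies (a), (b) and (c), with $Z$ the set of roots of $HF_0$:

- The members $F/H^2$ and $H^{p-2}F_0$ have no common root, by (1.3) iv) and the multiplicities just found.
- Their quotient has non-zero derivative, because $P\ne0$.
- The polynomials $g(T^p)$ take arbitrary values at any $\ell$ distinct points.

Suppose that $L$ also satisfies ($\alpha$) or ($\beta$). Then (3.2) with $R=\{0\}$ yields a split polynomial in $M$ which does not vanish at $0$ and has at most $n+h$ distinct roots. So in that case
$$
w(s)\le r+e-h. \tag{8}
$$

To check ($\alpha$) or ($\beta$) we need one more observation. Let $\Phi=F+g(T^p)H^pF_0$, with $g$ defined over $\bar K$. Since $p\ge3$, the polynomial $\Phi/H^2$ has no root in $Z$. Moreover $A\Phi'-B\Phi=T^tP$. Hence
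$$
\text{every multiple root of } \Phi/H^2 \text{ is } 0 \text{ or a root of } P/H. \tag{9}
$$

**(4.2) Proposition.** *Let $e$ be suitable, let $1\le h\le\kappa+e-2$, and suppose that $p(h+1)+d<r+e$. Then $w(s)\le r+e-h$ for large $q$.*

*Proof.* Take $\ell=2$. The polynomial $P/H$ has a root $b$, and $b\notin Z$. By (c) we can choose $g$ over $\bar K$ such that $\Phi/H^2$ vanishes at $b$, but neither at $0$ nor at another root of $P/H$.

Since $b$ is a simple root of $A\Phi'-B\Phi$, it is a root of $\Phi$ of multiplicity exactly $2$. By (9) all other roots of $\Phi/H^2$ are simple. So ($\alpha$) holds, and (8) follows. $\square$

If all the roots of $P$ are made into double roots, this source of transpositions is no longer available and we have to compute a sign.

**(4.3) Proposition.** *Suppose that the model is not obstructed and that $p(\kappa+e+4)+d<r+e$ for all suitable $e$. Then $w(s)\le r+1-\kappa$ for large $q$.*

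*Proof.* Take $h=\kappa+e-1$ and $\ell=6$, with $e$ to be chosen. By (8) it suffices to verify ($\beta$).

Let $\Phi=F+cH^pF_0$ with $c\in K$ and $\Phi(0)\ne0$. By (9) the member $\Phi/H^2$ lies in $L^\circ$. Thus $\Phi$ has exactly $r+1-\kappa$ distinct roots, and $\pi(\Phi)=2^{\kappa+e-1}$. As $H$ splits, (6) gives
$$
\operatorname{sgn}(\Phi/H^2)=\operatorname{sgn}(A)\,\chi(\eta)^t\,\chi\big(\gamma_0\,2^e(r+e-\deg G)\big), \tag{10}
$$
where $\gamma_0\in\mathbf F_p^*$ depends only on $s$ and $G$.

If $t<r$ then $\Phi(0)=F(0)\neq0$ and $\eta=\eta_0$. If $t\ge r$ then $F_0(0)=1$, and by the choice of $c$ we can give $\eta=-P(0)/\Phi(0)$ any prescribed value in $K^*$.

Let $m$ be even. The last factor in (10) equals $1$. Since the model is not obstructed, we can arrange that $\operatorname{sgn}(A)\chi(\eta)^t=1$. So any suitable $e$ will do.

Let $m$ be odd, and fix $\eta$ beforehand. It suffices to show that the Legendre symbol of $2^e(r+e-\deg G)$ takes both signs on the suitable $e$. The range $6\le e\le2p+5$ meets every class modulo $2p$.

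- If $2$ is a non-residue, take $r+e-\deg G\equiv1 \pmod p$ and let $e$ have either parity.
- If $2$ is a residue, take $r+e-\deg G$ congruent to $1$ or to a non-residue. Neither is congruent to $0$ or $2$. $\square$

We can now determine the weights of the heaviest cosets.

**(4.4) Theorem.** *Let $q$ be large and let $s$ be admissible.*

*i) If $s$ has a non-trivial model with $2p\kappa+5p^2\le r$, then*
$$
w(s)=\begin{cases}r+2-\kappa&\text{if the model is obstructed,}\\ r+1-\kappa&\text{otherwise.}\end{cases}
$$

*ii) Let $j\ge0$ be an integer with $(j+9)p^2\le r$. If $w(s)>r-j$, then $s$ has a non-trivial model with $\kappa\le j+1$, and i) applies to this model.*

*Proof.* i) By (4) we have $d\le r$, and for $e\le2p+5$ we have
$$
p(\kappa+e+4)+d-e\le(2p-1)\kappa+2p^2+9p-7<r .
$$
So (4.2) with $h=\kappa+e-2$ gives $w(s)\le r+2-\kappa$. If the model is not obstructed, (4.3) gives $w(s)\le r+1-\kappa$. The matching lower bounds are (2.2).

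ii) Put $k=\lfloor r/p\rfloor$, so that $k\ge(j+9)p$. By (1.2) there is a model with $d\le r-k$. It is non-trivial, since otherwise $w(s)\le d\le r-j$.

Suppose that $\kappa\ge j+2$. Choose a suitable $e\le8$ and put $h=e+j$. Then $h\le\kappa+e-2$ and
$$
p(h+1)-e\le pj+9p-8<k\le r-d.
$$
So (4.2) gives $w(s)\le r-j$, contrary to assumption. Hence $\kappa\le j+1$, and then $2p\kappa+5p^2\le(j+9)p^2\le r$. $\square$

## §5. The covering radius

**(5.1) Theorem.** *Let $p$ be an odd prime, and let $\delta>9p^2$ with $\delta\not\equiv1\pmod p$. For all sufficiently large $m$ the covering radius of $BCH_p(\delta,m)$ equals $\delta$ if $m$ is even and $\delta$ is odd or divisible by $p$. In all other cases it equals $\delta-1$.*

*For even $m$ the cosets of weight $\delta$ are the following.*

- *If $\delta$ is odd, they are the $(q-1)/2$ cosets with syndrome $(0,\dots,0,\eta)$, where $\eta$ is a non-square.*
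- *If $2p\mid\delta$, they are the $(p-1)(q^2-q)/2$ cosets with syndrome $s_j=\mu(z^j+z^{qj})$, where $\mu\in\mathbf F_p^*$ and $z\in\mathbf F_{q^2}\setminus\mathbf F_q$.*

*Proof.* We apply (4.4) with $j=0$. It shows that every admissible $s$ has $w(s)\le r+1$, and that equality holds precisely when $s$ has an obstructed model with $\kappa=1$. The non-trivial models with $\kappa=1$ are listed in (1.2).

In case (I) we have $A=1$ and $t=r-1$. So the model is obstructed exactly when $m$ and $r$ are even and $\eta$ is a non-square.

In case (II), which requires $p\mid r+1$, we have $\operatorname{sgn}(A)=-1$ and $t=r+1$. So the model is obstructed exactly when $m$ is even and $r$ is odd. By Vandermonde, different pairs $(\mu,\{z,z^q\})$ give different syndromes.

Finally, $(0,\dots,0,1)$ is admissible because $p\nmid r$, and its weight is at least $r$ by (2.2). $\square$

The first ternary cases covered by the theorem are as follows.

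| $\delta$ | 83 | 84 | 86 | 87 |
|---|---|---|---|---|
| $\rho$ for large odd $m$ | 82 | 83 | 85 | 86 |
| $\rho$ for large even $m$ | 83 | 84 | 85 | 87 |

**Remark.** Some lower bound on $\delta$ is needed. Take $p\ge5$, $\delta=4$ and $6\mid m$. Every $s\in K^3$ is a syndrome, because $1,2,3$ lie in distinct cyclotomic cosets of size $m$.

A solution of (1) for $s=(0,0,\eta)$ with $\eta\neq0$ needs at least three terms. If it has exactly three, it lies on a line and on a smooth conic defined over $\mathbf F_p$. It is therefore proportional to a vector over $\mathbf F_{p^2}$. All elements of $\mathbf F_{p^2}$ are cubes in $K$, so $\eta$ is a cube. As $K$ contains non-cubes we get $\rho\ge4$, whereas (2) would give $3$.

We do not know the least $\delta$ from which (2) holds.
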